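\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\newtheorem{Conjecture}{Conjecture}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Balancing many spanning trees up to an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with $2k$ edge-disjoint spanning trees, and hence every $4k$-edge-connected graph, contains $k$ edge-disjoint spanning trees whose degrees differ by at most an absolute constant at every vertex. The constant depends neither on $k$ nor on the degrees of the graph. H\"orsch obtained the bound $O(\log k)$ from $k$ edge-disjoint spanning trees and conjectured that a constant suffices. Our theorem establishes this conjecture up to a factor of two in the number of trees, and it implies the half-integral version of the conjecture. The proof combines plane rigidity with a partition theorem of Kadison--Singer type that respects exact quotas and constraints of Beck--Fiala type.
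\end{abstract}

\section{Introduction}

The subject of this article is the packing of spanning trees that have almost the same degree sequence. Graphs are finite and loopless and may have parallel edges. Further notation is collected in Section~\ref{prel}.

By the theorem of Nash-Williams \cite{nw} and Tutte \cite{t}, every $2k$-edge-connected graph contains $k$ edge-disjoint spanning trees. Their theorem gives no information on the degrees in these trees. For a single tree, degrees are well understood: the degrees of any convex combination of spanning trees can be met up to an additive constant, see Singh and Lau \cite{sl} and Kir\'aly, Lau and Singh \cite{kls}. For several disjoint trees, upper bounds on the degrees have been proved as tools for edge-decomposition problems, for instance by Bar\'at and Gerbner \cite{bg} and by Klimo\v{s}ov\'a and Thomass\'e \cite{kt}. In another direction, a union of $k$ disjoint bases of a matroid can be repartitioned so as to balance one given set or one given weight function, as shown by Akrami et al.\ \cite{alrv} and B\'erczi et al.\ \cite{blrt}.

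Kriesell \cite{nk} asked whether disjoint spanning trees can be balanced at all vertices at once. We call spanning trees $T_1,\ldots,T_k$ of a graph $G$ {\it $c$-balanced} if $|d_{T_i}(v)-d_{T_j}(v)|\leq c$ for all $v\in V(G)$ and $i,j\in\{1,\ldots,k\}$. H\"orsch \cite{h} showed that two edge-disjoint spanning trees can always be chosen $5$-balanced, and Illingworth, Powierski, Scott and Tamitegama \cite{ipst} replaced $5$ by $4$. By applying his result repeatedly to pairs of trees, H\"orsch answered Kriesell's question for every $k$.

\begin{Theorem}[{\cite[Theorem 4]{h}}]\label{hoersch}
Let $G$ be the union of $k$ edge-disjoint spanning trees. Then $E(G)$ can be partitioned into spanning trees $T_1,\ldots,T_k$ with $|d_{T_i}(v)-d_G(v)/k|\leq 11\log k$ for all $v\in V(G)$ and $i\in\{1,\ldots,k\}$. In particular, these trees are $(22\log k)$-balanced.
\end{Theorem}

The logarithm reflects the number of rounds of pairwise averaging, each of which contributes a constant error. H\"orsch conjectured that it is not needed.

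\begin{Conjecture}[\cite{h}]\label{conj}
There is a constant $c$ such that, for every $k$, every graph with $k$ edge-disjoint spanning trees has $k$ edge-disjoint spanning trees that are $c$-balanced.
\end{Conjecture}

We are not aware of an earlier bound that is independent of both $k$ and the maximum degree, even under a much stronger assumption on the connectivity. Our main result gives such a bound as soon as twice as many trees are available.

\begin{Theorem}\label{main}
Let $k$ be a positive integer and let $G$ be a graph with $2k$ edge-disjoint spanning trees. Then $G$ has $k$ edge-disjoint spanning trees that are $700$-balanced.
\end{Theorem}

We have not tried to optimize the constant. As only half of the trees are retained, Theorem~\ref{main} does not settle Conjecture~\ref{conj} in its original form. It has the following two consequences. The first one is obtained from the theorem of Nash-Williams and Tutte.

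\begin{Corollary}\label{conn}
Every $4k$-edge-connected graph has $k$ edge-disjoint spanning trees that are $700$-balanced.
\end{Corollary}

The second one is obtained by doubling all edges. It is the half-integral version of Conjecture~\ref{conj}.

\begin{Corollary}\label{half}
Every graph with $k$ edge-disjoint spanning trees has $k$ spanning trees that are $700$-balanced and use every edge at most twice.
\end{Corollary}

To prove Theorem~\ref{main}, we do not start from a packing and improve it. We divide the edges into sparse subgraphs, each of which is responsible for a bounded number of trees, and choose the trees only afterwards. Halving an edge set while keeping both halves well connected is a familiar use of the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{mss}, see \cite{ag,ho}. However, this gives relative errors, which are useless at vertices of large degree. We need a version with additive errors on some sets and no error at all on others.

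\begin{Theorem}\label{vec}
Let $E$ be a finite set, let $\sigma\geq 1728$, and let $(u_e)_{e\in E}$ be vectors of norm at most $1$ in $\R^d$ with $\sum_{e\in E}u_eu_e^\top\succeq\sigma I$. Let $p_1,p_2\geq\frac13$ with $p_1+p_2=1$. Let $\mathcal Q$ be a partition of $E$ such that $p_1|Q|$ is an integer for all $Q\in\mathcal Q$. Let $\mathcal S$ be a family of subsets of $E$ such that every element lies in at most $\Delta$ of them, where $\Delta\geq1$. Then $E$ has a partition $(E_1,E_2)$ such that, for $i=1,2$,
\begin{enumerate}[(a)]
\item $|E_i\cap Q|=p_i|Q|$ for all $Q\in\mathcal Q$,
\item $\big||E_i\cap S|-p_i|S|\big|\leq4\Delta$ for all $S\in\mathcal S$,
\item $\sum_{e\in E_i}u_eu_e^\top\succeq(p_i\sigma-8\sigma^{2/3})I$.
\end{enumerate}
\end{Theorem}

On its own, (c) is a quantitatively weaker form of the theorem in \cite{mss}, while (a) and (b) follow from the method of Beck and Fiala \cite{bf}. The point is that they can be achieved together. Our proof uses an idea from the recent algorithmic proofs of the Kadison--Singer theorem by Ezeunala and Jiang \cite{ej} and Kathuria \cite{ka2,ka3}: every fractional coordinate carries a concave reserve which pays for the curvature of a matrix potential. We choose a potential for which this works on a subspace of small codimension, and this leaves room for the linear constraints. Simultaneous bounds on a spectral norm and on signed degrees also appear in work of Ercan \cite{er}.

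The second ingredient is the choice of the vectors. The incidence vectors of the edges would only show that every cut keeps almost its share of the connectivity, and any loss here would accumulate at vertices of large degree. We therefore break the graph into pieces which are unions of minimally rigid graphs in the plane, and we use the rows of their rigidity matrices. In a minimally rigid graph, a cut with at least two vertices on each side has three edges rather than two, and this surplus absorbs the loss in (c). The cuts around single vertices have no surplus, but they are protected by (a) and (b). The resulting exact bound on the edge-connectivity allows us to prescribe the degrees of the trees.

\medskip

Section~\ref{prel} contains notation and the known results we rely on. Theorem~\ref{vec} is proved in Section~\ref{secvec} and Theorem~\ref{main} in Section~\ref{sectrees}. Section~\ref{conc} lists some open problems.

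\section{Preliminaries}\label{prel}

Let $G$ be a graph, $X\subseteq V(G)$ and $F\subseteq E(G)$. We write $e_G(X)$ for the number of edges with both ends in $X$, $\delta_G(X)$ for the set of edges with exactly one end in $X$, and $d_F(X)$ for $|F\cap\delta_G(X)|$. The set of ends of the edges in $F$ is $V(F)$. For a partition $\mathcal P$ of $V(G)$, we let $e_F(\mathcal P)$ be the number of edges of $F$ whose ends lie in different classes. For a real function $x$ and a set $A$, we put $x(A)=\sum_{a\in A}x(a)$. For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite, and $A\succ0$ means that $A$ is positive definite. We use $\log$ for the binary and $\ln$ for the natural logarithm.

We first recall three facts from combinatorial optimization, all of which are treated in \cite{book}. The first one is the rank version of the tree packing theorem.

\begin{Proposition}[\cite{nw,t,ed}]\label{rank}
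Let $G$ be a graph and $\tau$ a positive integer. The edge sets that are unions of $\tau$ forests are the independent sets of a matroid, whose rank function $\rho$ satisfies
\[
\tau(|V(G)|-1)-\rho(F)=\max_{\mathcal P}\big(\tau(|\mathcal P|-1)-e_F(\mathcal P)\big),
\]
where $\mathcal P$ ranges over the partitions of $V(G)$. In particular, if $G$ is $2\tau$-edge-connected, then every base is the union of $\tau$ edge-disjoint spanning trees.
\end{Proposition}

\begin{Proposition}[\cite{hak}]\label{orient}
Let $G$ be a graph and $m:V(G)\rightarrow\mathbb Z_{\geq0}$ with $m(V(G))=|E(G)|$ and $e_G(X)\leq m(X)$ for all $X\subseteq V(G)$. Then every edge can be assigned to one of its ends so that every vertex $x$ receives exactly $m(x)$ edges.
\end{Proposition}

The third fact combines Rado's theorem for polymatroids \cite{mcd} with the linking property of base polyhedra \cite[Chapter 14]{book}.

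\begin{Proposition}\label{link}
Consider a matroid with ground set $W$ and rank function $\rho$, and a partition $(S_v)_{v\in V}$ of $W$ into possibly empty sets. Let $f,g:V\rightarrow\mathbb Z$ with $f\leq g$. Suppose that for every $H\subseteq V$ the set $A=\bigcup_{v\in H}S_v$ satisfies
\[
f(H)\leq\rho(A)\qquad\text{and}\qquad\rho(W)-\rho(W-A)\leq g(H).
\]
Then some base $B$ satisfies $f(v)\leq|B\cap S_v|\leq g(v)$ for all $v\in V$.
\end{Proposition}

From rigidity theory we only need the following form of Laman's theorem \cite{lam}, due to Lov\'asz and Yemini. The vectors in it are the rows of the rigidity matrix of a generic placement in the plane, with parallel edges receiving the same row.

\begin{Proposition}[\cite{ly}]\label{laman}
For every graph $G$ there are real vectors $(u_e)_{e\in E(G)}$ such that, for every $F\subseteq E(G)$, the dimension of the span of $\{u_e:e\in F\}$ is the minimum of $\sum_i(2|V(F_i)|-3)$ over all partitions $(F_i)_i$ of $F$ into nonempty sets.
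\end{Proposition}

Finally, we need an approximate version of the scaling theorems of Barthe \cite{ba} and Forster \cite{fo}. We include the short standard argument.

\begin{Proposition}\label{scale}
Let $(u_e)_{e\in E}$ be a family of vectors that can be partitioned into $k$ bases of $\R^d$. Then there are an invertible matrix $T$ and positive reals $(\lambda_e)_{e\in E}$ such that the vectors $u'_e=\lambda_eTu_e$ have norm at most $1$ and satisfy $\sum_{e\in E}u'_e(u'_e)^\top=\frac78kI$.
\end{Proposition}
\begin{proof}
For $y\in\R^E$, let $N(y)=\sum_{e\in E}\exp(y_e)u_eu_e^\top$ and $\psi(y)=\ln\det N(y)-y(E)/k$. For each of the $k$ bases $B$, we have $\ln\det N(y)\geq y(B)+\ln\det\sum_{e\in B}u_eu_e^\top$. Averaging these inequalities shows that $\psi$ is bounded from below. Hence $\psi$ has points with arbitrarily small gradient. As
\[
\frac{\partial\psi}{\partial y_e}=\exp(y_e)u_e^\top N(y)^{-1}u_e-\frac1k,
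\]
we can choose $y$ with $\exp(y_e)u_e^\top N(y)^{-1}u_e\leq\frac{8}{7k}$ for all $e\in E$. Now take $T=N(y)^{-1/2}$ and $\lambda_e^2=\frac78k\exp(y_e)$.
\end{proof}

\section{Partitioning vectors under side constraints}\label{secvec}

We prove Theorem~\ref{vec} in Section~\ref{two} and iterate it in Section~\ref{many}.

\subsection{Two parts}\label{two}

\begin{proof}[Proof of Theorem~\ref{vec}]
Put
\[
\varepsilon=4\sigma^{-1/3}\leq\tfrac13,\qquad C=\frac{32}{\varepsilon},\qquad\varphi(t)=t+\varepsilon t(1-t).
\]
For $t\in[0,1]$, we have $t\leq\varphi(t)\leq t+\varepsilon/4$, $\varphi'(t)\leq2$ and $\varphi''(t)=-2\varepsilon$.

The elements of $\Lambda=E\times\{1,2\}$ are called {\it labels}. For a label $a=(e,i)$, let $v_a\in\R^d\oplus\R^d$ be the copy of $u_e$ in the $i$-th summand. We regard $x\in[0,1]^E$ as a fractional partition and put $\ell_{(e,1)}(x)=x_e$ and $\ell_{(e,2)}(x)=1-x_e$. Let $F(x)=\{e\in E:0<x_e<1\}$. A set $S\in\mathcal S$ is {\it active} for $x$ if $|S\cap F(x)|>4\Delta$.

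Let $D$ be the block diagonal matrix with blocks $(p_1-2\varepsilon)\sigma I$ and $(p_2-2\varepsilon)\sigma I$. For $w\in[0,1]^\Lambda$, let
\[
M(w)=\sum_{a\in\Lambda}w_av_av_a^\top-D.
\]
Whenever $M(w)\succ0$, we define
\[
K_{ab}(w)=v_a^\top M(w)^{-1}v_b\qquad\text{and}\qquad s_a(x,w)=\ell_a(x)-\varphi(w_a)-CK_{aa}(w).
\]
Note that $s_a(x,w)\leq1$. Moreover,
\begin{equation}\label{small}
s_a(x,w)>0\quad\text{implies}\quad w_a<\ell_a(x)\quad\text{and}\quad K_{aa}(w)<1/C.
\end{equation}

A {\it state} is a triple $(x,w,L)$ with $x\in[0,1]^E$, $w\in[0,1]^\Lambda$ and $L\subseteq F(x)\times\{1,2\}$ such that
\begin{enumerate}[(i)]
\item $x(Q)=p_1|Q|$ for all $Q\in\mathcal Q$,
\item $M(w)\succ0$,
\item $s_a(x,w)>0$ for all $a\in L$,
\item for every $a=(e,i)\in\Lambda-L$, either $w_a=0$, or $e\notin F(x)$ and $w_a\leq\ell_a(x)$.
\end{enumerate}

\begin{Claim}\label{start}
Setting $x_e=p_1$ and $w_{(e,i)}=p_i-\varepsilon$ for all $e$ and $i$, and $L=\Lambda$, defines a state.
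\end{Claim}
\begin{claimproof}
Conditions (i) and (iv) are clear. As $p_i-\varepsilon\geq0$, we have $M(w)\succeq\varepsilon\sigma I$, which gives (ii). It also gives $CK_{aa}(w)\leq32/(\varepsilon^2\sigma)=\varepsilon/2$. Therefore $s_a(x,w)\geq\varepsilon-\varepsilon/4-\varepsilon/2>0$ for every label $a$.
\end{claimproof}

\begin{Claim}\label{step}
Let $(x,w,L)$ be a state with $F(x)\neq\emptyset$. Then there is a state $(x',w',L')$ such that $x'$ agrees with $x$ outside $F(x)$, $x'(S)=x(S)$ for every $S\in\mathcal S$ that is active for $x$, and $|F(x')|+|L'|<|F(x)|+|L|$.
\end{Claim}
\begin{claimproof}
Write $F=F(x)$. Throughout this proof, active means active for $x$. Let $\mathcal D$ be the set of all $(x',w')\in[0,1]^E\times[0,1]^\Lambda$ with the following properties: $x'$ agrees with $x$ outside $F$, $w'$ agrees with $w$ outside $L$, $x'$ has the same sum as $x$ on every $Q\in\mathcal Q$ and on every active set, $M(w')\succ0$, and $s_a(x',w')>0$ for all $a\in L$. Call $(x',w')\in\mathcal D$ {\it extreme} if $x'_e\in\{0,1\}$ for some $e\in F$ or $w'_a=0$ for some $a\in L$.

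If $(x',w')$ is extreme, let $L'$ consist of the labels $a=(e,i)\in L$ with $w'_a>0$ and $e\in F(x')$. By \eqref{small}, the labels in $L-L'$ satisfy (iv), so $(x',w',L')$ is a state as required. We may thus assume that $\mathcal D$ has no extreme pair, and we derive a contradiction.

Consider on $\mathcal D$ the function
\[
\Psi(x',w')=\ln\det M(w')+\sum_{a\in L}\ln s_a(x',w').
\]
Each summand is bounded from above, and so are the eigenvalues of $M(w')$. On the set where $\Psi\geq\Psi(x,w)$, the smallest eigenvalue of $M(w')$ and the values $s_a(x',w')$ are therefore bounded away from $0$. This set is hence compact, and $\Psi$ attains its maximum at some $(\bar x,\bar w)\in\mathcal D$. As this pair is not extreme, and by \eqref{small}, we have $0<\bar x_e<1$ for all $e\in F$ and $0<\bar w_a<1$ for all $a\in L$.

Let $K=(K_{ab}(\bar w))_{a,b\in L}$, which is positive semidefinite. Let $\pi_a=1/s_a(\bar x,\bar w)$ for $a\in L$, and let $\Pi$ be the diagonal matrix with these entries. The derivative of $K_{aa}(w')$ with respect to $w'_b$ at $\bar w$ is $-K_{ab}^2$. Since the derivative of $\Psi$ with respect to $w'_b$ vanishes at the maximum, we obtain
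\begin{equation}\label{stat}
K_{bb}+C\sum_{a\in L}\pi_aK_{ab}^2=\pi_b\varphi'(\bar w_b)\leq2\pi_b\qquad\text{for all }b\in L.
\end{equation}
Let $R$ be the entrywise product of $K$ and $K+2CK\Pi K$, that is,
\[
R_{bc}=K_{bc}^2+2CK_{bc}\sum_{a\in L}\pi_aK_{ab}K_{ac}.
\]
By the Schur product theorem, $R$ is positive semidefinite. By \eqref{stat} and \eqref{small}, we have $R_{bb}\leq4\pi_bK_{bb}\leq4\pi_b/C=\varepsilon\pi_b/8$. The trace of $\Pi^{-1/2}R\Pi^{-1/2}$ is thus at most $\varepsilon|L|/8\leq\varepsilon|F|/4$, and so at most $|F|/4$ of its eigenvalues exceed $\varepsilon$. Consequently, there is a subspace $Y\subseteq\R^L$ of codimension at most $|F|/4$ such that
\begin{equation}\label{curv}
h^\top Rh\leq\varepsilon\,h^\top\Pi h\qquad\text{for all }h\in Y.
\end{equation}

We now choose $(\xi,h)\in\R^F\times\R^L$, extended by zeros outside $F$ and $L$, subject to the following homogeneous linear conditions:
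\begin{itemize}
\item for every $a\in L$, the derivative of $t\mapsto s_a(\bar x+t\xi,\bar w+th)$ at $t=0$ vanishes,
\item $\xi(Q)=0$ for every $Q\in\mathcal Q$ that meets $F$,
\item $\xi(S)=0$ for every active set $S$,
\item $h\in Y$.
\end{itemize}
A class $Q$ that meets $F$ contains at least two elements of $F$, because $x(Q)$ is an integer. So there are at most $|F|/2$ such classes. By double counting, there are fewer than $|F|/4$ active sets. The total number of equations is thus less than $|L|+|F|/2+|F|/4+|F|/4=|L|+|F|$, and we can take $(\xi,h)\neq0$.

Suppose first that $h=0$. Then $\xi\neq0$, and the first condition shows that $\ell_a(\bar x+t\xi)$ does not depend on $t$ for $a\in L$. Increasing $t$ until a coordinate in $F$ reaches $0$ or $1$ yields an extreme pair, a contradiction.

Hence $h\neq0$. For small $|t|$, the pair $(\bar x+t\xi,\bar w+th)$ lies in $\mathcal D$. Along this line, the second derivatives at $t=0$ are
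\[
(\ln\det M)''=-\sum_{b,c\in L}K_{bc}^2h_bh_c,\qquad s_a''=2\varepsilon h_a^2-2C\sum_{b,c\in L}K_{ab}K_{bc}K_{ca}h_bh_c.
\]
As $s_a'=0$, we have $(\ln s_a)''=\pi_as_a''$ for all $a\in L$. Together with \eqref{curv}, this gives
\[
\Psi''=2\varepsilon\,h^\top\Pi h-h^\top Rh\geq\varepsilon\,h^\top\Pi h>0,
\]
which contradicts the maximality of $(\bar x,\bar w)$.
\end{claimproof}

Starting from the state in Claim~\ref{start} and applying Claim~\ref{step} repeatedly, we reach a state $(x,w,L)$ with $F(x)=\emptyset$, and hence $L=\emptyset$. Let $E_1=\{e\in E:x_e=1\}$ and $E_2=E-E_1$. Then (a) follows from (i).

For (b), let $S\in\mathcal S$ and consider the first state of the process for which $S$ is not active. In this state the sum on $S$ is still $p_1|S|$. Afterwards, at most $4\Delta$ coordinates in $S$ change, each by at most $1$ in total. This proves (b) for $i=1$, and the case $i=2$ follows by taking complements.

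Finally, (iv) gives $w_a\leq\ell_a(x)$ for all labels $a$, so $\sum_{a\in\Lambda}\ell_a(x)v_av_a^\top\succeq D$ by (ii). As $2\varepsilon\sigma=8\sigma^{2/3}$, the two blocks of this inequality are (c).
\end{proof}

\subsection{Many parts}\label{many}

When Theorem~\ref{vec} is applied recursively, both kinds of errors form geometric series. This is why no logarithm appears.

\begin{Lemma}\label{iter}
Let $k\geq2^{30}$ be an integer, and let $(u_e)_{e\in E}$ be vectors of norm at most $1$ with $\sum_{e\in E}u_eu_e^\top\succeq\frac78kI$. Let $\mathcal Q$ be a partition of $E$ into sets whose sizes are divisible by $k$, and let $\mathcal S$ and $\Delta$ be as in Theorem~\ref{vec}. Then there are integers $\tau_1,\ldots,\tau_q$ with sum $k$ and a partition $(W_1,\ldots,W_q)$ of $E$ such that every pair $(W,\tau)=(W_i,\tau_i)$ satisfies $2^{29}\leq\tau<2^{30}$ and
\begin{enumerate}[(a)]
\item $|W\cap Q|=\frac\tau k|Q|$ for all $Q\in\mathcal Q$,
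\item $\big||W\cap S|-\frac\tau k|S|\big|\leq12\Delta$ for all $S\in\mathcal S$,
\item $\sum_{e\in W}u_eu_e^\top\succeq\frac23\tau I$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We maintain a collection of triples $(W,m,\sigma)$ with $\sum_{e\in W}u_eu_e^\top\succeq\sigma I$, starting from $(E,k,\frac78k)$. As long as some triple has $m\geq2^{30}$, we put $m_1=\lfloor m/2\rfloor$, $m_2=\lceil m/2\rceil$ and $p_i=m_i/m\in[\frac13,\frac23]$. We apply Theorem~\ref{vec} to $W$ and the traces of $\mathcal Q$ and $\mathcal S$ on $W$. Then we replace the triple by $(E_i,m_i,\sigma_i)$ for $i=1,2$, where $\sigma_i=p_i\sigma-8\sigma^{2/3}$.

By induction, every triple satisfies $|W\cap Q|=m|Q|/k$ for all $Q\in\mathcal Q$. In particular, $p_1|W\cap Q|=m_1|Q|/k$ is an integer, as Theorem~\ref{vec} requires. Also by induction, $\big||W\cap S|-m|S|/k\big|\leq12\Delta$ for all $S\in\mathcal S$, because $\frac23\cdot12\Delta+4\Delta=12\Delta$.

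It remains to bound $\sigma$. Since $\sigma\leq m$ and $m_i\geq m/3$, we have $\sigma_i/m_i\geq\sigma/m-24m^{-1/3}$. The values of $m$ for the proper ancestors of a given triple are at least $2^{30}$ and grow by a factor of at least $\frac32$ from each ancestor to the next. As $(2/3)^{1/3}<\frac78$, every triple satisfies
\[
\frac\sigma m\geq\frac78-24\cdot2^{-10}\sum_{j\geq0}\Big(\frac78\Big)^j=\frac{11}{16}>\frac23.
\]
This shows that $\sigma\geq1728$ in every application of Theorem~\ref{vec}, and it gives (c) for the final triples.
\end{proof}

\section{Balancing the trees}\label{sectrees}

We now turn to Theorem~\ref{main}. If $k<2^{30}$, it follows by applying Theorem~\ref{hoersch} to any $k$ of the trees. So let $k\geq2^{30}$ and $|V(G)|\geq2$. After deleting edges, we may assume that $G$ is the union of $2k$ edge-disjoint spanning trees. We orient each of them towards a fixed vertex, so that every vertex is the tail of at most $2k$ edges. The words {\it head} and {\it tail} always refer to this orientation.

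In Section~\ref{pieces} we break $G$ into pieces. In Section~\ref{split} we divide the edges of the pieces into sparse sets, and in Section~\ref{select} we find trees with prescribed degrees in each of these sets.

\subsection{The pieces}\label{pieces}

We use a minimality argument in the spirit of Mader \cite{ma}. Let $G_0=G$, and suppose that $G_{j-1}$ has been defined and has at least two vertices. It will be obtained from $G$ by identifying vertices, so it has $2k$ edge-disjoint spanning trees and therefore more than $k(2|V(G_{j-1})|-3)$ edges. Choose an inclusionwise minimal set $U\subseteq V(G_{j-1})$ with
\[
|U|\geq2\qquad\text{and}\qquad e_{G_{j-1}}(U)\geq k(2|U|-3).
\]
Let $P_j$ be a subgraph of $G_{j-1}$ with vertex set $U$ and exactly $k(2|U|-3)$ edges. Let $G_j$ arise from $G_{j-1}$ by identifying the vertices of $U$ and deleting the loops. We stop when one vertex is left.

The graphs $P_j$ are the {\it pieces}. They are edge-disjoint, and we denote the union of their edge sets by $E$. We view the vertices of $G_j$, and hence those of the pieces, as subsets of $V(G)$. A piece is {\it small} if it has two vertices, in which case it consists of $k$ parallel edges, and {\it large} otherwise. By the minimality of $U$, every piece $P$ satisfies
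\begin{equation}\label{sparse}
e_P(X)<k(2|X|-3)\qquad\text{for all }X\subsetneq V(P)\text{ with }|X|\geq2.
\end{equation}
In particular, two vertices of a large piece are joined by fewer than $k$ edges.

For a piece $P$ and $H\subseteq V(G)$, let $Z_P(H)$ be the set of vertices of $P$ that intersect $H$, and let $z_P(H)=\max\{|Z_P(H)|-1,0\}$.

\begin{Lemma}\label{glue}
\begin{enumerate}[(a)]
\item If a spanning tree is chosen in every piece, then the union of their edge sets forms a spanning tree of $G$.
\item For every $H\subseteq V(G)$, we have $\sum_Pz_P(H)\leq|H|$, where $P$ ranges over all pieces.
\end{enumerate}
\end{Lemma}
\begin{proof}
By induction on $j$, the trees chosen in $P_1,\ldots,P_j$ form a forest of $G$ whose components have the vertices of $G_j$ as their vertex sets. This gives (a). For (b), the number of vertices of $G_j$ that intersect $H$ equals $|H|$ for $j=0$, and it drops by $z_{P_j}(H)$ in step $j$.
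\end{proof}

The next lemma provides the sets on which we will prescribe exact quotas.

\begin{Lemma}\label{groups}
Every piece $P$ has two distinct vertices $r,r'$ and a partition $(Q_{P,x})_{x\in V(P)}$ of $E(P)$ with $Q_{P,x}\subseteq\delta_P(x)$ for all $x\in V(P)$ such that $|Q_{P,r}|=0$, $|Q_{P,r'}|=k$ and $|Q_{P,x}|=2k$ for all other $x$. If $P$ is large, then $r$ and $r'$ have degree at least $\frac73k$ in $P$.
\end{Lemma}
\begin{proof}
Let $r$ be a vertex of maximum degree in $P$, and let $r'$ have maximum degree among the remaining vertices. The prescribed sizes sum to $|E(P)|$, and their sum over any set $X$ with $|X|\geq2$ is at least $k(2|X|-3)$. So the partition exists by \eqref{sparse} and Proposition~\ref{orient}.

Now let $P$ be large and $n=|V(P)|$. We have $n\geq4$, as a piece on three vertices would have $3k$ edges, contrary to \eqref{sparse}. The degree of $r$ is at most $k(n-1)$, so the other $n-1$ degrees sum to at least
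\[
2k(2n-3)-k(n-1)=k(3n-5)\geq\tfrac73k(n-1).
\]
The bound for $r'$, and hence for $r$, follows.
\end{proof}

We next attach vectors to the edges. The number $3$ in the following lemma is the reason for using rigidity.

\begin{Lemma}\label{vectors}
There are vectors $(u_e)_{e\in E}$ of norm at most $1$ with $\sum_{e\in E}u_eu_e^\top=\frac78kI$ that have the following property. If $W\subseteq E$ satisfies $\sum_{e\in W}u_eu_e^\top\succeq\sigma I$ for some $\sigma\geq0$, then $|W\cap\delta_P(X)|\geq3\sigma$ for every piece $P$ and every $X\subseteq V(P)$ with $2\leq|X|\leq|V(P)|-2$.
\end{Lemma}
\begin{proof}
Let $P$ be a piece with $n$ vertices. Take the vectors given by Proposition~\ref{laman} for $P$, and let $\dim F$ denote the dimension spanned by the vectors of $F\subseteq E(P)$. If $(F_i)_i$ is a partition of $F$ attaining the minimum in that proposition, then \eqref{sparse} and $|E(P)|=k(2n-3)$ give
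\[
|F|=\sum_i|F_i|\leq k\sum_i(2|V(F_i)|-3)=k\dim F.
\]
As $\dim E(P)\leq2n-3$, it follows that $\dim E(P)=2n-3$. By Edmonds' matroid partition theorem \cite{ed}, $E(P)$ can be partitioned into $k$ independent sets, and these must be bases. We apply Proposition~\ref{scale} in the span of the vectors, which leaves $\dim F$ unchanged for every $F$. Placing the resulting vectors of different pieces in mutually orthogonal summands of one space, we obtain $(u_e)_{e\in E}$.

Now let $W$, $P$ and $X$ be as in the statement. By Proposition~\ref{laman},
\[
\dim\big(E(P)-\delta_P(X)\big)\leq(2|X|-3)+(2(n-|X|)-3)=\dim E(P)-3.
\]
So the summand of $P$ has a three-dimensional subspace that is orthogonal to $u_e$ for all $e\in E-\delta_P(X)$. If $J$ is the orthogonal projection onto it, then
\[
3\sigma\leq\tr\Big(J\sum_{e\in W}u_eu_e^\top\Big)=\sum_{e\in W\cap\delta_P(X)}\|Ju_e\|^2\leq|W\cap\delta_P(X)|.\qedhere
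\]
\end{proof}

\subsection{Dividing the edges}\label{split}

For $v\in V(G)$, let $S_v$ be the set of edges with head $v$ that belong to large pieces, let $S'_v$ be the set of edges with head $v$ that belong to small pieces, and let $O_v$ be the set of edges of $E$ with tail $v$. Recall that $|O_v|\leq2k$.

\begin{Lemma}\label{blocks}
There are integers $\tau_1,\ldots,\tau_q$ with sum $k$ and a partition $(W_1,\ldots,W_q)$ of $E$ such that every pair $(W,\tau)=(W_i,\tau_i)$ satisfies $2^{29}\leq\tau<2^{30}$ and the following conditions.
\begin{enumerate}[(a)]
\item $W$ contains exactly $\tau$ edges of every small piece.
\item For every large piece $P$, the graph $(V(P),W\cap E(P))$ is $2\tau$-edge-connected.
\item For every large piece $P$, we have $|W\cap Q_{P,x}|\leq2\tau$ for all $x\in V(P)$, and any two vertices of $P$ are joined by at most $2\tau$ edges of $W\cap E(P)$.
\item $\big||W\cap S|-\frac\tau k|S|\big|\leq60$ for all $v\in V(G)$ and $S\in\{S_v,S'_v,O_v\}$.
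\end{enumerate}
\end{Lemma}
\begin{proof}
We apply Lemma~\ref{iter} to the vectors of Lemma~\ref{vectors}. For $\mathcal Q$ we take the nonempty sets $Q_{P,x}$ of Lemma~\ref{groups}. The family $\mathcal S$ consists of the sets $S_v$, $S'_v$ and $O_v$ for $v\in V(G)$, together with the sets $\delta_P(x)$ and the parallel classes of edges of all large pieces $P$. Every edge lies in at most $\Delta=5$ of these sets, so the error in Lemma~\ref{iter}(b) is at most $60$. This gives (d).

Lemma~\ref{iter}(a) gives (a) and the first part of (c). A parallel class of a large piece has fewer than $k$ edges, so at most $\tau+60\leq2\tau$ of them lie in $W$. This completes (c).

For (b), consider a cut of a large piece $P$. If both sides have at least two vertices, then it contains at least $3\cdot\frac23\tau=2\tau$ edges of $W$ by Lemmas~\ref{iter}(c) and~\ref{vectors}. Otherwise the cut is $\delta_P(x)$ for a vertex $x$. If $x$ is neither of the vertices $r,r'$ from Lemma~\ref{groups}, then it contains the $2\tau$ edges of $W\cap Q_{P,x}$. If $x\in\{r,r'\}$, then it contains at least $\frac73\tau-60\geq2\tau$ edges of $W$.
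\end{proof}

\subsection{Choosing the trees}\label{select}

We aim at the degree
\[
c(v)=\frac1k\Big(\frac12|S_v|+|S'_v|\Big)
\]
for every vertex $v\in V(G)$. This target is the same for all the sets $W_i$.

\begin{Lemma}\label{choose}
Let $(W,\tau)$ be one of the pairs in Lemma~\ref{blocks}. Then there is a set $X\subseteq W$ that is the union of $\tau$ edge-disjoint spanning trees of $G$ and satisfies $|d_X(v)/\tau-c(v)|\leq4$ for all $v\in V(G)$.
\end{Lemma}
\begin{proof}
For a large piece $P$, let $W_P=W\cap E(P)$, and let $\rho_P$ be the rank function of the matroid of Proposition~\ref{rank} for the graph $(V(P),W_P)$. By Lemma~\ref{blocks}(b), the bases of this matroid are unions of $\tau$ edge-disjoint spanning trees of $P$. Let $W^*$ be the union of the sets $W_P$, and let $\rho$ be the rank function of the direct sum of these matroids. The sets $W\cap S_v$ for $v\in V(G)$ partition $W^*$.

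In order to apply Proposition~\ref{link}, we fix $H\subseteq V(G)$ and let $A=\bigcup_{v\in H}(W\cap S_v)$. For the next two claims, we also fix a large piece $P$ and write $A_P=A\cap E(P)$, $Z=Z_P(H)$ and $z=z_P(H)$. Every edge of $A_P$ has an end in $Z$. If $Z=\emptyset$, then $A_P=\emptyset$ and both claims are trivial, so we assume $Z\neq\emptyset$ in their proofs.

\begin{Claim}\label{lower}
$\rho_P(A_P)\geq\frac12|A_P|-2\tau z$.
\end{Claim}
\begin{claimproof}
We first find $A'\subseteq A_P$ with $|A'|\geq|A_P|-4\tau z$ such that every edge of $A'$ joins $Z$ to $V(P)-Z$ and every vertex of $V(P)-Z$ is incident to at most $2\tau$ edges of $A'$. If $|Z|=1$, we can take $A'=A_P$ by Lemma~\ref{blocks}(c). If $|Z|\geq2$, we let $A'=A_P-\bigcup_{x\in Z}Q_{P,x}$. By Lemma~\ref{blocks}(c), this removes at most $2\tau|Z|\leq4\tau z$ edges. Every remaining edge lies in $Q_{P,y}$ for its unique end $y\notin Z$, so the degree bound follows from Lemma~\ref{blocks}(c) as well.

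Now keep $\min\{\tau,d_{A'}(y)\}\geq\frac12d_{A'}(y)$ edges of $A'$ at every $y\in V(P)-Z$. These edges can be distributed among $\tau$ sets so that every vertex of $V(P)-Z$ has degree at most $1$ in each set. Each of these sets is a forest, so $\rho_P(A_P)\geq\frac12|A'|$.
\end{claimproof}

\begin{Claim}\label{upper}
$\rho_P(W_P)-\rho_P(W_P-A_P)\leq\frac12|A_P|+\tau z$.
\end{Claim}
\begin{claimproof}
Let $\mathcal P$ be a partition of $V(P)$. At least $|\mathcal P|-|Z|$ of its classes are disjoint from $Z$, and each of them is left by at least $2\tau$ edges of $W_P$ by Lemma~\ref{blocks}(b). An edge of $W_P-A_P$ leaves at most two of these classes. An edge of $A_P$ has an end in $Z$, so it leaves at most one of them. Therefore
\[
2\tau(|\mathcal P|-|Z|)\leq2e_{W_P-A_P}(\mathcal P)+|A_P|,
\]
that is, $\tau(|\mathcal P|-1)-e_{W_P-A_P}(\mathcal P)\leq\frac12|A_P|+\tau z$. As $\rho_P(W_P)=\tau(|V(P)|-1)$, the claim follows from Proposition~\ref{rank}.
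\end{claimproof}

Summing the two claims over all large pieces and using Lemma~\ref{glue}(b), we get
\[
\rho(A)\geq\tfrac12|A|-2\tau|H|\qquad\text{and}\qquad\rho(W^*)-\rho(W^*-A)\leq\tfrac12|A|+\tau|H|.
\]
As $H$ was arbitrary, Proposition~\ref{link} provides a base $B\subseteq W^*$ with
\[
\Big\lfloor\tfrac12|W\cap S_v|\Big\rfloor-2\tau\leq|B\cap S_v|\leq\Big\lceil\tfrac12|W\cap S_v|\Big\rceil+\tau\qquad\text{for all }v\in V(G).
\]

Let $X=B\cup(W-W^*)$. In every piece, $X$ consists of $\tau$ edge-disjoint spanning trees; for small pieces this is Lemma~\ref{blocks}(a). By Lemma~\ref{glue}(a), $X$ is thus the union of $\tau$ edge-disjoint spanning trees of $G$. For $v\in V(G)$, we have
\[
d_X(v)=|B\cap S_v|+|W\cap S'_v|+|X\cap O_v|.
\]
Lemma~\ref{blocks}(d) gives $0\leq|X\cap O_v|\leq2\tau+60$ and, together with the bounds on $|B\cap S_v|$,
\[
-2\tau-91\leq d_X(v)-\tau c(v)\leq3\tau+151.
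\]
Since $\tau\geq2^{29}$, the lemma follows.
\end{proof}

Only a bounded number of trees is now left to be separated within each set, and for this the logarithmic bound is good enough.

\begin{proof}[Proof of Theorem~\ref{main}]
For $i\in\{1,\ldots,q\}$, let $X_i\subseteq W_i$ be given by Lemma~\ref{choose}. By Theorem~\ref{hoersch} and $\tau_i<2^{30}$, we can partition $X_i$ into $\tau_i$ spanning trees $T$ of $G$, each of which satisfies
\[
|d_T(v)-c(v)|\leq\Big|d_T(v)-\frac{d_{X_i}(v)}{\tau_i}\Big|+4\leq11\cdot30+4=334
\]
for all $v\in V(G)$. The sets $X_i$ are pairwise disjoint and $\tau_1+\cdots+\tau_q=k$. So we have found $k$ edge-disjoint spanning trees whose degrees differ by at most $668\leq700$ at every vertex.
\end{proof}

\section{Conclusion}\label{conc}

We have shown that the imbalance of a packing of $k$ spanning trees can be bounded by an absolute constant once the graph has $2k$ edge-disjoint spanning trees. Conjecture~\ref{conj} itself remains open. The factor of two is needed in Claim~\ref{upper}, where an edge may be counted for two classes of a partition, just as in the usual deduction of tree packings from edge-connectivity. A natural next step is the asymptotic version of the conjecture.

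\begin{Problem}
Is there, for every $\varepsilon>0$, a constant $c$ such that every graph with at least $(1+\varepsilon)k$ edge-disjoint spanning trees has $k$ edge-disjoint spanning trees that are $c$-balanced?
\end{Problem}

The corresponding question for edge-connectivity is a special case of Conjecture~\ref{conj} and may be easier.

\begin{Problem}
Does Corollary~\ref{conn} hold, with some absolute constant in place of $700$, for $2k$-edge-connected graphs?
\end{Problem}

Our constant is almost entirely due to the final application of Theorem~\ref{hoersch} and is surely far from the truth. It would be interesting to know the best constant that can be reached when the connectivity is a large multiple of $k$.

Lastly, Claims~\ref{lower} and~\ref{upper} use that the sets to be balanced are stars. For a single base of a matroid, any family of sets of bounded degree can be handled \cite{kls}, which suggests the following question.

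\begin{Problem}
Are there a constant $C$ and a function $f$ with the following property? For every matroid with $Ck$ disjoint bases and every family $\mathcal S$ of sets in which each element lies in at most $\Delta$ members, there are disjoint bases $B_1,\ldots,B_k$ with $\big||B_i\cap S|-|B_j\cap S|\big|\leq f(\Delta)$ for all $S\in\mathcal S$ and $i,j\in\{1,\ldots,k\}$.
\end{Problem}

\end{document}
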